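\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmI}{Theorem (I)}
\newtheorem*{thmII}{Theorem (II$'$)}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\LIM}{LIM}

\newcommand{\Aa}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Cf}{\mathbb C}
\newcommand{\Ef}{\mathbb E}
\newcommand{\Ds}{\mathsf D}
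\newcommand{\Ks}{\mathsf K}
\newcommand{\Ps}{\mathsf P}
\newcommand{\Rs}{\mathsf R}
\newcommand{\na}{\nabla}
\newcommand{\g}{\gamma}
\newcommand{\sm}{\Psi^{-\infty}}

\begin{document}

\title{Relative Eta Forms by Restriction to the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small ABSTRACT: Scott stated two formulas for the Chern
character of the index bundle of a family of Atiyah-Patodi-Singer
type boundary problems. One uses curvatures on the boundary, and the
other uses curvatures in the interior together with zeta-regularized
traces. We obtain the boundary formula from the Bianchi identity and
one explicit homotopy, and we reduce the interior eta form to the
boundary by cycling a trace. No superconnections or heat asymptotics
are needed. The reduction shows that the interior formula is false as
printed: the eta form must be halved, and the regularized traces of
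positive degree must be omitted. We prove the corrected formula under
the original hypotheses, give a counterexample to the printed one
over $\Cf P^1$, and evaluate the omitted traces.}

\vskip 10mm

\section{Introduction}

Let $\pi:M\to B$ be a smooth fibration whose fibres $X_z$ are compact
Riemannian manifolds with boundary $Y_z$, let $N\to B$ be the
fibration of boundaries, and let $\Ef=\Ef^+\oplus\Ef^-$ be a graded
Hermitian bundle over $M$. We consider a family $\Ds$ of odd, formally
self-adjoint, first-order elliptic operators on the fibres. Near $N$
it is assumed to have the product form
\begin{equation}\label{e:product}
\Ds=\Upsilon(\partial_u+A),
\end{equation}
where $u$ is the inward normal coordinate. Write $\g$ for restriction
to $N$. A suitable family $P$ of pseudodifferential projections on
$\Ef^+_{|N}$ defines a boundary condition $P\g f=0$ for $\Ds^+$, and
hence an index bundle $\Ind(\Ds_P)\in K(B)$.

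For compatible Dirac operators and a spectral section $P$, the theorem
of Atiyah-Patodi-Singer \cite{APS} was extended to families by
Bismut-Cheeger \cite{BC}, when the boundary operators are invertible,
and by Melrose-Piazza \cite{MP} in general. In $H^\bullet(B)$ it reads
\begin{equation}\label{e:MP}
\ch(\Ind(\Ds_P))=\int_{M/B}\widehat A(M/B)\ch'(\Ef)
-\frac{\widehat\eta_P}{2}.
\end{equation}
Scott \cite{Sc02} considered arbitrary $\Ds$ as above and arbitrary
\emph{Grassmann sections}, that is, families of orthogonal projections
which differ from the Calder\'on section $P(\Ds)$ by smoothing
operators. He stated two formulas for the Chern character, Theorems (I)
and (II), of which the second is his principal result. Both are
approached in \cite{Sc02} through the limits of superconnection
character forms. Here we compute the forms in these formulas directly.
This proves the first formula and corrects the second.

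\subsection{Theorem (I): The Boundary Formula}

Let $\na$ be the connection on the bundle $\pi_*(\Ef)$ of fibrewise
sections, and let $\na^N$ be the induced connection on boundary
sections. Their curvatures are denoted $\Omega$ and $\Omega_N$. For two
families $p,q$ of idempotents on the boundary whose difference is
smoothing, put $R_p=(p\na^Np)^2$ and
\begin{equation}\label{e:eta}
\eta(p,q)=\Tr(p-q)+\sum_{k\geq1}\frac{(-1)^k}{k!}\Tr(R_p^k-R_q^k)
\in\Aa(B).
\end{equation}
As in \cite{BGV,Sc02}, the Chern character of a finite-rank bundle $V$
is normalized to be the class of $\tr e^{-(\na^V)^2}$.

\begin{thmI}
For Grassmann sections $P_1,P_2$ the form $\eta(P_2,P_1)$ is closed,
and in $H^\bullet(B)$
\begin{equation}\label{e:I}
\ch(\Ind(\Ds_{P_1}))-\ch(\Ind(\Ds_{P_2}))=\eta(P_2,P_1).
\end{equation}
In particular, $\ch(\Ind(\Ds_P))=\eta(P(\Ds),P)$.
\end{thmI}

This is Theorem (I) of \cite{Sc02}, unchanged.

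\subsection{Theorem (II): The Interior Formula}

A Grassmann section $P$ and its adjoint boundary condition together
give the projection
\[
\Pp=P\oplus\Upsilon P^\perp\Upsilon^*
\quad\text{on}\quad \Ef^+_{|N}\oplus\Ef^-_{|N},
\qquad P^\perp=I-P.
\]
The realization $\Ds_\Pp$ defined by $\Pp\g f=0$ is self-adjoint. Let
$\Ks$ extend boundary sections into the interior, so that $\g\Ks=I$.
Then $\Ps=I-\Ks\Pp\g$ is an idempotent whose range is the smooth domain
of $\Ds_\Pp$. Put
\begin{equation}\label{e:R}
\Rs=(\Ps\na\Ps)^2,\qquad r=(\Pp^\perp\na^N\Pp^\perp)^2 .
\end{equation}
For two sections $P_1,P_2$, the interior eta form of \cite{Sc02} is
\[
\eta^{[M]}(\Ps_1,\Ps_2)=\Str(e^{-\Rs_1}-e^{-\Rs_2})
=\sum_{k\geq1}\frac{(-1)^k}{k!}\Str(\Rs_1^k-\Rs_2^k).
\]
With $\Delta_i=\Ds_{\Pp_i}^2$, the relative pseudo-trace is
\[
\tau_{\Delta_1,\Delta_2}(F)=\LIM_{s\to0}\,
\Str\big(F(\Delta_1^{-s}-\Delta_2^{-s}
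+\Pi_0(\Delta_1)-\Pi_0(\Delta_2))\big).
\]
Here $\Pi_0$ is the projection onto the kernel, $\Delta_i^{-s}$ is zero
on the kernel, and $\LIM$ is the constant term of the meromorphic
continuation.

Theorem (II) of \cite{Sc02} asserts that in $H^\bullet(B)$
\begin{equation}\label{e:printed}
\ch(\Ind(\Ds_{P_1}))-\ch(\Ind(\Ds_{P_2}))
=\eta^{[M]}(\Ps_1,\Ps_2)
+\sum_{k\geq0}\frac{k+1}{k!}\,\tau_{\Delta_1,\Delta_2}(\Rs^k),
\end{equation}
where $\Rs$ is the curvature associated to any Grassmann section. We do
not prove \eqref{e:printed}, because it is false.

\begin{prop}\label{p:counter}
There is a constant family of Dirac operators over $B=\Cf P^1$, with
spectral sections $P_1,P_2$, for which the left side of
\eqref{e:printed} is non-zero in $H^2(B)$, while the right side, with
$\Rs$ the curvature of the Calder\'on section, is twice as large in
that degree.
\end{prop}

The correct statement holds with no change in the hypotheses.

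\begin{thmII}
Let $P_1,P_2$ be Grassmann sections.

\noindent{\rm[1]} The form $\eta^{[M]}(\Ps_1,\Ps_2)$ is closed and
independent of $\Ks$. In $\Aa(B)$ one has
\begin{equation}\label{e:reduction}
\Str(\Rs_1^k-\Rs_2^k)=\Str(r_1^k-r_2^k),\qquad k\geq1.
\end{equation}

\noindent{\rm[2]} In $H^\bullet(B)$
\begin{equation}\label{e:II}
\ch(\Ind(\Ds_{P_1}))-\ch(\Ind(\Ds_{P_2}))
=\tfrac12\,\eta^{[M]}(\Ps_1,\Ps_2)+\tau_{\Delta_1,\Delta_2}(I).
\end{equation}
In particular, for $P_2=P(\Ds)$ the right side represents
$\ch(\Ind(\Ds_{P_1}))$.
\end{thmII}

The factor $\frac12$ is present because each of $\Ef^+$ and $\Ef^-$
contributes one copy of the Chern character to the supertrace.
Combining \eqref{e:II} with \eqref{e:MP} gives the corrected form of
the corollaries in \cite[\S1.2]{Sc02}.

\begin{cor}
For compatible Dirac operators, let $P_1$ be a spectral section and let
$P_2=P(\Ds)$. Then in $H^\bullet(B)$
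\[
\tfrac12\,\eta^{[M]}(\Ps_1,\Ps_2)+\tau_{\Delta_1,\Delta_2}(I)
=\int_{M/B}\widehat A(M/B)\ch'(\Ef)-\frac{\widehat\eta_{P_1}}{2}.
\]
\end{cor}

The remaining terms of \eqref{e:printed} play no part in the proofs of
the results above. We evaluate them as well, so that the error in
\eqref{e:printed} is known exactly for every family.

\begin{prop}\label{p:tau}
Let $\Rs$ and $r$ be associated by \eqref{e:R} to any Grassmann
section. For $k\geq1$ the pseudo-trace of $\Rs^k$ exists, and in
$\Aa^{2k}(B)$
\[
\tau_{\Delta_1,\Delta_2}(\Rs^k)
=\Str\big((r^k-\tfrac12\Omega_N^k)(\Pp_2-\Pp_1)\big).
\]
\end{prop}

\subsection{Relation to Earlier Work}

The forms \eqref{e:eta} descend from the Chern-Weil forms on infinite
Grassmannians studied by Quillen \cite{Qu} and Freed \cite{Fr}. The
closest treatment to ours is that of Mathai-Melrose
\cite[Proposition 16]{MM}. They show by Chern-Weil theory that such a
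relative trace is closed and homotopy invariant, and they identify its
class through a reduction of their model for $K^0$.
Lemma~\ref{l:closed} is essentially their first step. For the second
step we write down one $2\times2$ matrix. It is the familiar rotation
between equivalent idempotents \cite{Bl}, applied after the usual
stabilization of a Fredholm family \cite{AS}. No classifying space or
finite-rank approximation is involved.

The $K$-theory identity \eqref{e:relind} is known \cite{MP,DZ,Sc02},
and we include its short proof. The compatibility of $\g$ with the
connections is recorded in \cite{Sc07}, where the curvature of the
determinant line is expressed through a boundary eta form. The point
here is that this compatibility alone determines the interior eta form.
It takes the place of the heat operators, singular Green calculus and
limits in \cite[\S4]{Sc02}. Proposition~\ref{p:tau} uses a Krein-type
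resolvent formula; the reduction to the Dirichlet-to-Neumann operator
for boundary conditions of this kind is due to Grubb \cite[\S2]{Gr03}.

\section{Preliminaries}

We take $B$ compact, possibly with boundary. For a general base, the
cohomological identities follow by restricting to a compact exhaustion.

The hypotheses are those of \cite[\S2]{Sc02}. On a collar
$[0,1)\times N$ the metrics, the horizontal distribution and the
connection $\na^\Ef$ are pulled back from $N$. In \eqref{e:product},
$A$ is an even self-adjoint elliptic family on $N$, and $\Upsilon$ is
an odd unitary bundle map with $\Upsilon^2=-I$ and
$\Upsilon A=-A\Upsilon$. Thus $\Ds^2=-\partial_u^2+A^2$ on the collar.

The connection on $\pi_*(\Ef)$ is $\na_\xi=\na^\Ef_{\xi^H}$, where
$\xi^H$ is the horizontal lift of $\xi$, and $\na^N$ is defined in the
same way. Both preserve the grading, and
\begin{equation}\label{e:parallel}
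\g\na=\na^N\g .
\end{equation}
The curvature $\Omega$ is a $2\,$-form with values in vertical
differential operators. On the collar it acts as the tangential
operator $\Omega_N$.

Fix a smooth function $\chi$ on $[0,1)$, equal to $1$ for $u\leq1/4$
and to $0$ for $u\geq3/4$. The extension $\Ks$ may be any smooth family
of even continuous maps from smooth sections over $Y_z$ to smooth
sections over $X_z$ with $\g\Ks=I$. The choice in \cite{Sc02} is
$\Ks=\chi(u)e^{-uA^2}$.

We use three groups of standard facts.

\vskip 2mm\noindent
(a) \emph{Traces on the boundary} \cite[Chapter 9]{BGV}. Let $\Hh$ be
the bundle of fibrewise sections of a Hermitian bundle over $N$, with a
connection $\na$ of the above kind. Let $\Psi$ be the algebra of smooth
families of pseudodifferential operators on $\Hh$ with coefficients in
$\Aa(B)$, and let $\sm$ be the ideal of smoothing families. Both are
preserved by $[\na,\cdot\,]$, and $\na^2\in\Psi$. With brackets graded
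by form degree,
\begin{equation}\label{e:trace}
\Tr[\alpha,\sigma]=0,\qquad d\Tr\sigma=\Tr[\na,\sigma]
\qquad(\alpha\in\Psi,\ \sigma\in\sm).
\end{equation}
If $I+\sigma$ is invertible, its inverse lies in $I+\sm$. The same holds
after adding to $\Hh$ a finite-rank bundle with connection. Matrix
entries to or from that summand are then required to have smooth
kernels, and they count as smoothing.

\vskip 2mm\noindent
(b) \emph{The boundary problems} \cite{Se,BW,Gr99}. On each fibre a
Grassmann section gives a projection $\Pp$ which differs from
$\Pi=1_{[0,\infty)}(A)$ by a smoothing operator \cite{Sc95,Gr99}. The
operator $\Ds^+$ on $\{f\in H^1: P\g f=0\}$ is Fredholm, and $\Ds_\Pp$
is the self-adjoint operator formed from it and its adjoint. Its
spectrum is discrete, and its resolvent is bounded from $H^m$ to
$H^{m+1}$ for all $m\geq0$. As in \cite{Sc02}, $\Ds$ is taken to extend
to an invertible family on the double. The Calder\'on section $P(\Ds)$
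is then the smooth family of orthogonal projections onto the Cauchy
data spaces $\g\Ker\Ds^+$, and $\Ds_{P(\Ds)}$ is invertible.

\vskip 2mm\noindent
(c) \emph{Index bundles} \cite{AS}. The index bundle of a Fredholm
family is additive under direct sums and compositions, and it is
unchanged by compact perturbations. If $p,q$ are orthogonal projections
in $\Psi$ with $p-q\in\sm$, then $qp:\ran p\to\ran q$ is a Fredholm
family with parametrix $pq$. We denote its index bundle by $\Ind(p,q)$.
Kernels and cokernels consist of smooth sections, so the Sobolev
completion used is immaterial.

\section{The Chern Character on the Boundary}

In \S3.1 and \S3.2, $\Hh$ and $\na$ are as in (a), and $\eta$ is defined
by \eqref{e:eta} using $\na$. Idempotents have form degree zero.

\subsection{Closedness and Homotopy Invariance}

\begin{lem}\label{l:closed}
Let $p,q\in\Psi$ be idempotents with $p-q\in\sm$. Then $\eta(p,q)$ is
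well defined and closed. Its class is constant along smooth paths of
such pairs.
\end{lem}

\begin{proof}
The connection
\[
\na_p=p\na p+p^\perp\na p^\perp=\na+\alpha_p,
\qquad \alpha_p=(2p-I)[\na,p]\in\Psi,
\]
commutes with $p$ and with its own curvature
$\na_p^2=\na^2+[\na,\alpha_p]+\alpha_p^2$. It therefore commutes with
the finite sum
\[
E_p=p\,e^{-\na_p^2}=p+\sum_{k\geq1}\frac{(-1)^k}{k!}R_p^k .
\]
Since $\sm$ is an ideal preserved by $[\na,\cdot\,]$, the differences
$\alpha_p-\alpha_q$ and $E_p-E_q$ are smoothing. Hence
$\eta(p,q)=\Tr(E_p-E_q)$ is defined. By \eqref{e:trace},
\begin{align*}
d\eta(p,q)&=-\Tr\big([\alpha_p,E_p]-[\alpha_q,E_q]\big)\\
&=-\Tr[\alpha_p-\alpha_q,E_p]-\Tr[\alpha_q,E_p-E_q]=0 .
\end{align*}
A path of pairs is a single pair over the product of $B$ with an
interval. With the pulled-back connection its eta form is closed, so
the restrictions to the two ends are cohomologous.
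\end{proof}

\subsection{Computing the Class}

\begin{prop}\label{p:class}
If $p,q\in\Psi$ are orthogonal projections with $p-q\in\sm$, then
$\eta(p,q)$ represents $\ch(\Ind(p,q))$.
\end{prop}

\begin{proof}
Choose finitely many smooth sections of $\ran q$, giving a map
$j:\Cf^n\to\ran q$, such that $(qp,j):\ran p\oplus\Cf^n\to\ran q$ is
onto at every point of $B$. This is possible because cokernels are
spanned by smooth sections, surjectivity is an open condition, and $B$
is compact. On $\Hh\oplus\Cf^n$ put
\[
p'=p\oplus I,\qquad q'=q\oplus0,\qquad
T=\begin{bmatrix}qp&j\\0&0\end{bmatrix}.
\]
The operator $TT^*+I-q'$ is invertible and lies in $I+\sm$. Thus
$S=T^*(TT^*+I-q')^{-1}$ belongs to $\Psi$. It satisfies
\[
TS=q',\qquad ST=p'-v,
\]
where $v\in\sm$ is the orthogonal projection onto the finite-rank
bundle $V=\Ker T\cap\ran p'$. By the definition of the index bundle,
$\Ind(p,q)=[V]-[\Cf^n]$.

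Give $V$ any connection, and let $\iota$ be its inclusion in
$\Hh\oplus\Cf^n$. On $(\Hh\oplus\Cf^n)\oplus V$, with the direct sum
connection, put
\[
\hat p=p'\oplus0,\qquad \hat q=q'\oplus I,\qquad
a=\begin{bmatrix}T&0\\v&0\end{bmatrix},\qquad
b=\begin{bmatrix}S&\iota\\0&0\end{bmatrix}.
\]
Then $ba=\hat p$, $ab=\hat q$, $a=\hat qa\hat p$ and
$b=\hat pb\hat q$, and all four operators agree modulo $\sm$. So with
$c=\cos\theta$ and $s=\sin\theta$, the matrices
\[
e_\theta=\begin{bmatrix}c^2\hat p&cs\,b\\cs\,a&s^2\hat q\end{bmatrix},
\qquad
f_\theta=\begin{bmatrix}c^2\hat q&cs\,\hat q\\
cs\,\hat q&s^2\hat q\end{bmatrix}
\]
are idempotents with smoothing difference. At $\theta=\pi/2$ they are
equal. By Lemma~\ref{l:closed} the form
\[
\eta(e_0,f_0)=\eta(\hat p,\hat q)=\eta(p,q)+n-\tr e^{-(\na^V)^2}
\]
is therefore exact, which is the assertion.
\end{proof}

\subsection{Proof of Theorem (I)}

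Consider the families
\[
\Phi_i=(\Ds^+,P_i\g):H^1(X_z,\Ef^+)\longrightarrow
L^2(X_z,\Ef^-)\oplus P_iH^{1/2}(Y_z,\Ef^+).
\]
The second component is onto, and its kernel is the domain of
$\Ds_{P_i}$. Hence $\Phi_i$ is Fredholm and
$\Ind\Phi_i=\Ind(\Ds_{P_i})$. The difference
\[
(I\oplus P_1P_2)\Phi_2-\Phi_1=(0,P_1(P_2-P_1)\g)
\]
is compact, so by (c)
\begin{equation}\label{e:relind}
\Ind(\Ds_{P_1})-\Ind(\Ds_{P_2})=\Ind(P_2,P_1).
\end{equation}
Proposition~\ref{p:class} now gives \eqref{e:I}. The last assertion of
the theorem follows because $\Ds_{P(\Ds)}$ is invertible. \qed

\section{The Chern Character in the Interior}

\subsection{Restriction of the Curvature}

From $\g\Ks=I$ we get $\g\Ps=\Pp^\perp\g$. Together with
\eqref{e:parallel} this gives the identity on which the section rests:
\begin{equation}\label{e:key}
\g\,\Rs^k=r^k\g,\qquad k\geq1 .
\end{equation}

Let $\Jj$ be the space of operators $L\g$, where $L$ has form
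coefficients and a smooth kernel on $M\times_BN$. These are singular
Green operators of order $-\infty$. They are of trace class on
$H^1(X_z)$, and cyclicity of the trace gives
\begin{equation}\label{e:cycle}
\Str(L\g)=\Str(\g L).
\end{equation}
This is also the supertrace assigned to them in \cite[\S4.2]{Sc02}.

\begin{lem}\label{l:reduce}
For $k\geq1$ the operator $\Rs_1^k-\Rs_2^k$ lies in $\Jj$, and
\eqref{e:reduction} holds.
\end{lem}

\begin{proof}
By \eqref{e:parallel}, $\Jj$ is preserved by $[\na,\cdot\,]$. It is also
preserved by composition with $\Omega$, $\Ps_i$ and $[\na,\Ps_i]$. For
composition on the left, this is because they are smooth families of
continuous operators on smooth sections. For composition on the right,
it is because $\g$ intertwines them with the pseudodifferential
families $\Omega_N$, $\Pp_i^\perp$ and $[\na^N,\Pp_i^\perp]$. Now
\[
\Ps_1-\Ps_2=\Ks(\Pp_2-\Pp_1)\g\in\Jj,\qquad
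\Rs_i=\Ps_i\Omega\Ps_i+\Ps_i[\na,\Ps_i]^2 .
\]
Replacing one factor at a time, we obtain
$\Rs_1^k-\Rs_2^k=L\g\in\Jj$. By \eqref{e:key},
$\g L\g=(r_1^k-r_2^k)\g$. Since $\g$ is onto, $\g L=r_1^k-r_2^k$, and
\eqref{e:cycle} completes the proof.
\end{proof}

\subsection{Proof of Theorem (II$'$)}

We have $\Pp_i^\perp=P_i^\perp\oplus\Upsilon P_i\Upsilon^*$. So
Lemma~\ref{l:reduce} says that $\eta^{[M]}(\Ps_1,\Ps_2)$ is the part of
positive degree of
\begin{equation}\label{e:two}
\eta(P_1^\perp,P_2^\perp)
-\eta(\Upsilon P_1\Upsilon^*,\Upsilon P_2\Upsilon^*).
\end{equation}
This form does not involve $\Ks$, and it is closed by
Lemma~\ref{l:closed}. This proves [1].

Put $\kappa=\Ind(\Ds_{P_1})-\Ind(\Ds_{P_2})$. Conjugating by $\Upsilon$,
and using \eqref{e:relind} with the indices exchanged, we find
\[
\Ind(\Upsilon P_1\Upsilon^*,\Upsilon P_2\Upsilon^*)
=\Ind(P_1,P_2)=-\kappa .
\]
The family $P_2P_1+P_2^\perp P_1^\perp$ lies in $I+\sm$, so its index
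bundle is zero. It is the direct sum of the families defining
$\Ind(P_1,P_2)$ and $\Ind(P_1^\perp,P_2^\perp)$. Hence
$\Ind(P_1^\perp,P_2^\perp)=\kappa$. By Proposition~\ref{p:class}, the
form \eqref{e:two} represents $2\ch(\kappa)$. This is \eqref{e:II} in
positive degrees.

In degree zero, the even and odd parts of $\Delta_i$ have the same
non-zero eigenvalues, with multiplicity. Thus $\Str\Delta_i^{-s}=0$ for
large ${\rm Re}\,s$, and
\[
\tau_{\Delta_1,\Delta_2}(I)=\Str\Pi_0(\Delta_1)-\Str\Pi_0(\Delta_2)
=\ind\Ds_{P_1}-\ind\Ds_{P_2}.
\]
This proves [2]. \qed

\subsection{The Counterexample}

We prove Proposition~\ref{p:counter} by a direct computation. Let
$B=\Cf P^1$ and $M=B\times X$, where $X$ is the flat cylinder
$[0,3]\times S^1$. Pull back the Dirac operator and all other data from
$X$. Then $\na=d$, and $\Ks$ and the Calder\'on section are constant.
The curvature $\Rs$ of the Calder\'on section is therefore zero, and so
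\begin{equation}\label{e:zero}
\tau_{\Delta_1,\Delta_2}(\Rs^k)=0,\qquad k\geq1 .
\end{equation}

Let $P_1$ be the constant projection $\Pi$ on $\Ef^+_{|N}$, and let
$U\subset\Ker P_1$ be spanned by two independent eigensections of $A$.
Identify $B$ with the space of lines in $U$, let $\ell$ be the
tautological bundle, and let $q$ be the orthogonal projection onto
$\ell$. Put $P_2=P_1+q$. Both $P_1$ and $P_2$ are spectral sections.

The map $P_1P_2:\ran P_2\to\ran P_1$ is onto with kernel $\ell$. By
\eqref{e:relind}, the left side of \eqref{e:printed} is $\ch(\ell)$. Its
degree two part is the class of
\[
-\omega,\qquad \omega=\tr(q\,dq\,dq),
\]
which is non-zero since $\int_B\omega=\pm2\pi i$.

On the right side, $\Rs_1=0$. Using $\g\Ks=I$ and
$\Ps_2\Ks=\Ks\Pp_2^\perp$ we find
\[
\Rs_2=\Ps_2(d\Ps_2)^2=\Ks\,r_2\,\g,\qquad
r_2=q^\perp dq\,dq\oplus\Upsilon(q\,dq\,dq)\Upsilon^* .
\]
Since $\tr(dq\,dq)=0$, we have $\tr(q^\perp dq\,dq)=-\omega$. The degree
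two part of $\eta^{[M]}(\Ps_1,\Ps_2)$ is thus
\[
\Str\Rs_2=\Str r_2=-2\omega .
\]
In view of \eqref{e:zero}, formula \eqref{e:printed} would give
$[\omega]=2[\omega]$. \qed

\begin{rem}
By \eqref{e:zero}, no change of the coefficients $(k+1)/k!$ can repair
\eqref{e:printed}. The same computation applies with $P_1=P(\Ds)$ and
any plane $U\subset\Ker P_1$ of smooth sections, so the absolute version
of the formula in \cite{Sc02} fails too.

Nor may the higher pseudo-traces be kept once the eta form is halved.
In the example, Proposition~\ref{p:tau} gives
$\tau_{\Delta_1,\Delta_2}(\Rs_2)=\omega$, so their class depends on the
section used to define $\Rs$. As $\Rs_2\in\Jj$, this also contradicts
the assertion, used in \cite[\S4.5]{Sc02}, that
$\tau_{\Delta_1,\Delta_2}$ vanishes on generalized smoothing operators.
The difficulty is that a non-zero operator $L\g$ is not bounded on
$L^2$.
\end{rem}

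\subsection{Computing the Pseudo-Traces}

It remains to prove Proposition~\ref{p:tau}. The connection $\na$
preserves $\Ker\g$, and $\Ps$ is the identity there. So
$\Rs^k-\Omega^k$ vanishes on $\Ker\g$, which contains the range of
$I-\Ks\g$. With \eqref{e:key} this gives
\[
\Rs^k=\Omega^k+L_k\g,\qquad L_k=(\Rs^k-\Omega^k)\Ks,\qquad
\g L_k=r^k-\Omega_N^k .
\]
The proposition is therefore a case of the following lemma, which
concerns a single fibre $X$ with boundary $Y$.

\begin{lem}
Let $F=F_0+L\g$. Here $F_0$ is an even differential operator on $X$,
equal on the collar to a tangential operator $F'$ independent of $u$,
and $L$ is an even continuous map from smooth sections over $Y$ to
smooth sections over $X$. Then
$\Str F(\Delta_1^{-s}-\Delta_2^{-s})$ continues holomorphically to
${\rm Re}\,s>-1/2$, and
\[
\tau_{\Delta_1,\Delta_2}(F)=c,\qquad\text{where}\quad
c=\Str\big((\tfrac12F'+\g L)(\Pp_2-\Pp_1)\big).
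\]
\end{lem}

\begin{proof}
Let $\mu$ be large and put $\Lambda=(A^2+\mu^2)^{1/2}$. Sobolev norms on
$Y$ are defined using $A$. We write $O_\infty(\mu^{-j})$ for an operator
whose norm from $H^{-m}$ to $H^m$ is $O(\mu^{-j})$ for every $m$.

\vskip 1mm\noindent\emph{The Dirichlet problem.}
Let $G$ be the inverse of $\Ds^2+\mu^2$ with Dirichlet conditions. The
Poisson operator $\Kk$, defined by $(\Ds^2+\mu^2)\Kk=0$ and $\g\Kk=I$,
is
\[
\Kk=\chi e^{-u\Lambda}-G(2\chi'\Lambda-\chi'')e^{-u\Lambda}.
\]
The derivatives of $\chi$ are supported in $u\geq1/4$, and
$\Lambda\geq(\mu+|A|)/2$. The norm of $G$ on each $H^m$, $m\geq0$, is
polynomially bounded in $\mu$, by $\|G\|_{L^2}\leq\mu^{-2}$ and the
elliptic estimate. Hence for every $j$
\begin{equation}\label{e:poisson}
\Kk=\chi e^{-u\Lambda}+O_\infty(\mu^{-j}),\qquad
\Nn:=-\g(\partial_u+A)\Kk=\Lambda-A+O_\infty(\mu^{-j}).
\end{equation}
Green's formula gives $\Kk^*=\g\partial_uG$.

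\vskip 1mm\noindent\emph{The relative resolvent.}
Put
\[
T_i=\Pp_i^\perp\Nn\Pp_i^\perp+\mu\Pp_i\quad(i=1,2),\qquad
T_0=\Pi^\perp(\Lambda-A)+\mu\Pi .
\]
The operator $T_0$ is a function of $A$ with $T_0\geq\mu$, so $T_0^{-1}$
has norm at most $\mu^{-1}$ on every Sobolev space. Since
$|\Lambda-A-\mu|\leq2|A|$ and $\Pp_i-\Pi$ is smoothing,
\[
S_i:=T_i-T_0=\Pp_i^\perp(\Nn-\mu)\Pp_i^\perp
-\Pi^\perp(\Lambda-A-\mu)\Pi^\perp=O_\infty(1).
\]
For large $\mu$, then, $T_i$ is invertible with
$\|T_i^{-1}\|_{L^2}\leq2/\mu$, and
\[
T_i^{-1}-T_0^{-1}=-T_0^{-1}(S_i-S_iT_i^{-1}S_i)T_0^{-1}
=O_\infty(\mu^{-2}).
\]

For smooth $f$, write $g=(\Delta_i+\mu^2)^{-1}f=Gf+\Kk\phi$, where
$\phi=\g g$. Because $\Pp_i\Upsilon=\Upsilon\Pp_i^\perp$, the boundary
conditions $\Pp_i\g g=\Pp_i\g\Ds g=0$ become
\[
\Pp_i\phi=0,\qquad \Pp_i^\perp\Nn\phi=\Pp_i^\perp\Kk^*f .
\]
Thus $\phi=(T_i^{-1}-\mu^{-1}\Pp_i)\Kk^*f$. Subtracting the two
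resolvents, we obtain
\begin{equation}\label{e:krein}
\begin{gathered}
(\Delta_1+\mu^2)^{-1}-(\Delta_2+\mu^2)^{-1}=\Kk Q\Kk^*,\\
Q=\mu^{-1}(\Pp_2-\Pp_1)+O_\infty(\mu^{-2}).
\end{gathered}
\end{equation}

\vskip 1mm\noindent\emph{The trace.}
Write $L(u)\phi$ for the restriction of $L\phi$ to $\{u\}\times Y$. Take
$m$ large, and measure operators from $H^m(Y)$ to $L^2(Y)$. By
\eqref{e:poisson}, up to a rapidly decreasing error,
\[
\Kk^*F\Kk=\int_0^1\chi^2e^{-u\Lambda}F'e^{-u\Lambda}\,du
+\int_0^1\chi e^{-u\Lambda}L(u)\,du .
\]
We have $0\leq e^{-u\mu}-e^{-u\Lambda}\leq u|A|e^{-u\mu}$ and
$L(u)=\g L+O(u)$. Replacing $e^{-u\Lambda}$ by $e^{-u\mu}$ and $L(u)$ by
$\g L$ thus makes an error of order
$\int_0^\infty ue^{-u\mu}\,du=\mu^{-2}$. So
\begin{equation}\label{e:KFK}
\Kk^*F\Kk=\mu^{-1}(\tfrac12F'+\g L)+O(\mu^{-2}).
\end{equation}

Let $G_i(w)=(\Delta_i-w)^{-1}$ and $\delta(w)=G_1(w)-G_2(w)$. For
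$w_0=-\mu^2$ the resolvent identity gives
\[
\delta(w)=(I+(w-w_0)G_1(w))\,\delta(w_0)\,(I+(w-w_0)G_2(w)).
\]
By \eqref{e:krein} and (b), $\delta(w)$ is a holomorphic family of
continuous maps from $L^2$ to smooth sections, off the two spectra. So
$F\delta(w)$ is holomorphic in trace norm. By \eqref{e:poisson} and
\eqref{e:krein}, this norm stays bounded as $w\to-\infty$. Put
$h(w)=\Str F\delta(w)$. Cycling the trace and using \eqref{e:krein} and
\eqref{e:KFK},
\begin{equation}\label{e:h}
h(-\mu^2)=\Str(\Kk^*F\Kk\,Q)=c\mu^{-2}+O(\mu^{-3}).
\end{equation}

\vskip 1mm\noindent\emph{The value at zero.}
Choose $\epsilon>0$ smaller than all non-zero eigenvalues of $\Delta_1$
and $\Delta_2$. For large ${\rm Re}\,s$, the Cauchy formula along the
negative axis gives
\[
\Str F(\Delta_1^{-s}-\Delta_2^{-s})
=\frac{\sin\pi s}{\pi}\int_\epsilon^\infty
\lambda^{-s}h(-\lambda)\,d\lambda
+\frac1{2\pi i}\int_{|w|=\epsilon}w^{-s}h(w)\,dw,
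\]
where $\arg w$ runs from $-\pi$ to $\pi$. By \eqref{e:h}, the first term
continues holomorphically to ${\rm Re}\,s>-1/2$ and equals $c$ at $s=0$.
The second term is entire, and at $s=0$ it equals
$-\Str F(\Pi_0(\Delta_1)-\Pi_0(\Delta_2))$. This cancels the kernel terms
in the definition of $\tau_{\Delta_1,\Delta_2}(F)$.
\end{proof}

For $F=I$ the lemma gives
$\frac12\Str(\Pp_2-\Pp_1)=\Tr(P_2-P_1)$, in agreement with the degree
zero parts of Theorems (I) and (II$'$).

\end{document}
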